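\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{setspace}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\QE}{Q_{\rm E}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\reals}{\mathbb{R}}

\title{Optimal Contests under Strategic Misrepresentation:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A principal allocates identical items among agents who can inflate their signals at a linear cost. She values both matching efficiency and the agents' utilities. Li and Qiu (2026) use optimal control to show that the optimal mechanism is a contest built from \emph{no-tension}, \emph{no-effort} and \emph{efficient} intervals. We give an elementary proof. Once only the upward incentive constraints are kept, two exchanges determine the solution wherever the feasibility constraint is slack, and one inequality supplies the rest. Border's theorem is the only result borrowed from mechanism design. The proof applies to every positive density. For some irregular densities the intervals miss a set of positive measure, on which allocation is efficient and effortless. An example shows that the original statement needs this qualification.
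\end{abstract}

{\small\textbf{\textit{JEL---}} D47, D61, D82}

\section{Introduction}\label{sec:intro}

Grants, public contracts and subsidized housing are awarded on evidence that applicants can embellish at a cost. A rule that rewards the best evidence sends resources to the right people, but it also makes them spend on embellishment. A rule that responds less to evidence saves this expense and misallocates some of the resources.

\citet[Theorem~1]{LQ26} describe how a planner resolves this tradeoff. The optimal mechanism is a contest that treats each interval of types in one of three ways. On a \emph{no-tension} interval, allocation is efficient and nobody inflates. On a \emph{no-effort} interval, the chance of winning rises exactly at the marginal cost of inflation, and again nobody inflates. On an \emph{efficient} interval, allocation is efficient and agents pay to inflate. Distorting the allocation of types who still exert effort is never optimal.

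Their proof has several layers. It imports reductions to non-coordination mechanisms and monotone allocations, characterizes incentive compatibility, and establishes a form of payoff equivalence. It then applies Euler--Lagrange conditions with four multiplier functions to a solution taken to be piecewise continuous. These conditions leave open that utility is flat on an interval, and a separate case analysis excludes this.

We give a proof that needs none of these layers. The idea is to relax the problem further. Of the incentive constraints we retain only that $U(\theta)-\eta\theta$ is nonincreasing, where $U$ is interim utility and $\eta$ is the marginal cost of inflation. Utility may then decrease, and may even jump down. This freedom makes two exchanges available wherever feasibility is slack. The first moves allocation from types who exert effort to higher types. The second moves $U(\theta)-\eta\theta$ toward its average over an interval. Each improves the match and leaves total utility unchanged, so at an optimum there is no effort on slack intervals and utility has slope $\eta$ there. Elsewhere the allocation is efficient. Such an allocation is automatically increasing, and the best utility it supports satisfies all the discarded constraints.

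The argument assumes no regularity of the density or of the solution. It also shows that the original statement needs one correction. If the slope of the efficient allocation equals $\eta$ on a Cantor set of positive measure, intervals of the three kinds need not cover almost every type (Example~\ref{ex:cantor}). Theorem~\ref{thm:main} describes the optimum on the uncovered types too. It gives exactly the original partition whenever an explicit exceptional set is null, as it is for all piecewise analytic densities.

\subsection{Related Work}

The closest work is \citet{LQ26}, and we know of no other proof of their theorem. The model and the three regions are theirs. So are three devices used below: symmetrizing a convex relaxation, the formula \eqref{eq:env} for utility, and the signals that implement it. Their treatment of flat segments also steepens the allocation while preserving its mean. There the perturbation must keep utility continuous and monotone, and it serves only to finish the control argument. Our contribution is to drop those two requirements, after which exchanges replace the control argument altogether.

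The method draws on the literature on reduced forms and majorization. We use the feasibility theorem of \citet{Border91}, in the multi-unit form due to \citet{CKM13}. Perturbing a solution on the intervals where a majorization constraint is slack is familiar from \citet{KMS21}; see also \citet{AU25}. Replacing a function by its average over an interval is the ironing operation of \citet{Myerson81}.

The model belongs to the literature on costly signals \citep[e.g.,][]{HR08,Condorelli12}. \citet{PS24} study score-based mechanisms for a single agent who can falsify. \citet{LQ25} show for a broad class of preferences that coordinating the agents' signals does not help. With linear costs this fact comes out of our proof, so we do not invoke it.

\section{Model}\label{sec:model}

We use the model of \citet{LQ26}. There are $n$ agents and $k$ identical items, with $1\le k<n$. The set of allocations is $X=\{x\in[0,1]^n:\sum_i x_i\le k\}$. Types are private and i.i.d.\ on $\Theta=[\lo,\hi]\subset\reals_+$, with distribution $F$ and density $f>0$. An agent of type $\theta$ who produces a signal $s\ge0$ and wins with probability $x$ has utility $x-\eta(s-\theta)^+$, where $\eta>0$.

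\paragraph{Mechanisms.}
A mechanism is a game in which the agents communicate with the principal and produce signals, together with a Bayes--Nash equilibrium of that game. Coordination and randomization are allowed. An agent can always secure zero utility by producing the signal $0$. A \emph{contest} is a symmetric non-coordination mechanism: a symmetric rule $y:\reals_+^n\to X$ maps signals to allocations, and all agents follow one strategy $s:\Theta\to\reals_+$.

\paragraph{Interim approach.}
Let $Q_i(\theta)$ and $U_i(\theta)$ be the winning probability and the expected utility of agent $i$ with type $\theta$. For a weight $\alpha\in(0,1)$, the principal maximizes $\sum_i{\rm Obj}_\alpha(Q_i,U_i)$, where
\[
{\rm Obj}_\alpha(Q,U)=\int_\Theta\big[\alpha\theta Q(\theta)+(1-\alpha)U(\theta)\big]\dd F(\theta).
\]

\paragraph{Symmetric environment.}
Serving the $k$ highest types gives every agent the \emph{efficient} interim allocation
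\[
\QE(\theta)=\sum_{j=0}^{k-1}\binom{n-1}{j}(1-F(\theta))^jF(\theta)^{n-1-j}.
\]
It is continuous and strictly increasing, with values in $[0,1]$. We measure the \emph{slack} of an interim allocation $Q$ by
\[
S_Q(\theta)=\int_\theta^{\hi}(\QE-Q)\dd F .
\]

\section{Optimal Mechanism}\label{sec:optimal}

We first give a sufficient condition for implementation by a contest. We then bound the payoff of every mechanism by a single-agent linear program. The characterization follows because each solution of the program meets the sufficient condition. The proofs of the lemmas and the theorem are in Appendix~\ref{apx:proof}.

\subsection{Incentive compatibility}

For $Q:\Theta\to[0,1]$, define
\begin{equation}\label{eq:env}
U^Q(\theta)=\inf_{z\in[\lo,\theta]}\big\{Q(z)+\eta(\theta-z)\big\}.
\end{equation}

\begin{lemma}\label{lem:implement}
Let $Q:\Theta\to[0,1]$ be strictly increasing with $S_Q\ge0$, and let $U=U^Q$. Then $0\le U\le Q$, and for all $t\le\theta$,
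\begin{equation}\label{eq:IC}\tag{IC}
\min\big\{Q(t),\,U(t)+\eta(\theta-t)\big\}\;\le\;U(\theta)\;\le\;U(t)+\eta(\theta-t).
\end{equation}
Moreover, $(Q,U)$ is the interim pair of a contest.
\end{lemma}

The left inequality deters $\theta$ from imitating $t$, and the right one deters $t$ from imitating $\theta$. Together they show that $U$ is nondecreasing and $\eta$-Lipschitz, and that its right derivative is $\eta$ wherever $U<Q$.

\subsection{Symmetric mechanism}

Consider the following program over measurable functions, identified when they agree almost everywhere (a.e.):
\begin{align}
\max_{Q,U}\quad&{\rm Obj}_\alpha(Q,U)\tag{$\mathcal R_\alpha$}\label{eq:R}\\
\text{s.t.}\quad&U(\theta)-\eta\theta\text{ is nonincreasing},\tag{R1}\label{eq:R1}\\
&-\eta\hi\le U(\theta)-\eta\theta\le Q(\theta)-\eta\theta\le1,\tag{R2}\label{eq:R2}\\
&S_Q\ge0\ \text{ and }\ S_Q(\lo)=0.\tag{R3}\label{eq:R3}
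\end{align}
The middle inequality in \eqref{eq:R2} says that effort is nonnegative. The outer two serve only to make the feasible set bounded. Neither $Q$ nor $U$ is required to be monotone or continuous.

\begin{lemma}\label{lem:relax}
Program \eqref{eq:R} has a solution, and no mechanism yields more than $n$ times its value. If a mechanism attains this bound, then $\frac1n\sum_i(Q_i,U_i)$ solves \eqref{eq:R}.
\end{lemma}

\subsection{Optimal Contest}

Let $D$ be the set of interior types that have no neighborhood on which $\QE'$ exists and $\QE'-\eta$ has a constant sign (negative, zero or positive). This set depends only on the primitives. It is countable if $f$ is piecewise analytic, and finite if $f$ is piecewise continuous and $\QE'=\eta$ at finitely many types.

\begin{theorem}\label{thm:main}
For any $\alpha\in(0,1)$, some contest is optimal among all mechanisms. The interim pair $(Q_\alpha,U_\alpha)$ of any optimal contest has the following form, after a change on a null set. There are countably many disjoint open intervals, and on each of them, say $I$, exactly one of the following holds throughout:
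\begin{enumerate}[(1)]
\item \emph{No-tension region:} $Q_\alpha=U_\alpha=\QE$ and $U_\alpha'<\eta$.
\item \emph{No-effort region:} $Q_\alpha=U_\alpha$, $U_\alpha'=\eta$, and $\int_IQ_\alpha\dd F=\int_I\QE\dd F$.
\item \emph{Efficient region:} $Q_\alpha=\QE>U_\alpha$ and $U_\alpha'=\eta$.
\end{enumerate}
With countably many exceptions, every type outside these intervals lies in $D$ and has $Q_\alpha=U_\alpha=\QE$. In particular, if $D$ is null, the intervals partition $\Theta$ up to a null set.
\end{theorem}

The same description applies to the average interim pair of any optimal mechanism, symmetric or not. \citet{LQ26} state the partition without an exceptional set. The next example shows that one is needed, even for a Lipschitz density.

\begin{example}\label{ex:cantor}
Take $n=2$, $k=1$ and $\Theta=[0,1]$. Let $C\subset\Theta$ be closed and nowhere dense, with positive measure. Set $f(\theta)=\eta\,(1-\operatorname{dist}(\theta,C))$, choosing $\eta$ so that $f$ integrates to one. Then $\QE=F$ and $\QE'\le\eta$, so $s(\theta)=\theta$ is an equilibrium when the higher signal wins. This outcome maximizes both terms of the objective. Hence every optimal mechanism is efficient and effortless, and $U_\alpha=F$. The derivative $U_\alpha'$ equals $\eta$ on $C$ and is smaller on the dense complement of $C$. No interval of the three kinds can therefore meet $C$.
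\end{example}

The proof of Theorem~\ref{thm:main} sorts types by two questions: whether the slack is positive, and, if it is not, whether utility falls short of $\QE$. Table~\ref{tb:regions} shows the outcome. The two exchanges give its first row. They also confine $Q$ on a slack interval $(c,d)$ to the range between $\QE(c)$ and $\QE(d)$. This makes $Q$ increasing, so Lemma~\ref{lem:implement} applies and gives the other two rows. The set $D$ enters only at the end, when the last row is cut into intervals.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
types with & allocation & slope of $U$ & region\\ \hline
$S_Q>0$ & $Q=U$ & $=\eta$ & no-effort\\ \hline
$S_Q=0$, $U<\QE$ & $Q=\QE$ & $=\eta$ & efficient\\ \hline
$S_Q=0$, $U=\QE$ & $Q=\QE$ & $\le\eta$ & no-tension (no-effort if $=\eta$)\\ \hline
\end{tabular}
\caption{How the regions arise in the proof}\label{tb:regions}
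\end{table}

\section{Conclusions}

The three regions come from one property of the objective: with total utility held fixed, the principal gains by moving allocation to higher types. Where feasibility is slack, such moves remain available until effort is zero and utility rises at the marginal cost of inflation. Linear costs matter because they turn the upward incentive constraints into the monotonicity of one function, which averaging preserves. We leave open whether a comparable argument exists for convex costs.

\begin{thebibliography}{99}

\bibitem[Augias and Uhe(2025)]{AU25}
Augias, V. and Uhe, L. (2025). The economics of convex function intervals. arXiv:2510.20907.

\bibitem[Border(1991)]{Border91}
Border, K.~C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59(4):1175--1187.

\bibitem[Che et~al.(2013)]{CKM13}
Che, Y.-K., Kim, J., and Mierendorff, K. (2013). Generalized reduced-form auctions: A network-flow approach. \emph{Econometrica}, 81(6):2487--2520.

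\bibitem[Condorelli(2012)]{Condorelli12}
Condorelli, D. (2012). What money can't buy: Efficient mechanism design with costly signals. \emph{Games and Economic Behavior}, 75(2):613--624.

\bibitem[Hartline and Roughgarden(2008)]{HR08}
Hartline, J.~D. and Roughgarden, T. (2008). Optimal mechanism design and money burning. In \emph{Proceedings of the 40th ACM Symposium on Theory of Computing}, 75--84.

\bibitem[Kleiner et~al.(2021)]{KMS21}
Kleiner, A., Moldovanu, B., and Strack, P. (2021). Extreme points and majorization: Economic applications. \emph{Econometrica}, 89(4):1557--1593.

\bibitem[Li and Qiu(2025)]{LQ25}
Li, Y. and Qiu, X. (2025). Mechanism design under costly signaling: The value of non-coordination. arXiv:2302.09168.

\bibitem[Li and Qiu(2026)]{LQ26}
Li, Y. and Qiu, X. (2026). Allocating resources under strategic misrepresentation. arXiv:2603.04173.

\bibitem[Myerson(1981)]{Myerson81}
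Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Perez-Richet and Skreta(2024)]{PS24}
Perez-Richet, E. and Skreta, V. (2024). Score-based mechanisms. arXiv:2403.08031.

\end{thebibliography}

\newpage
\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{apx:proof}

\subsection{Interim Feasibility}

We use the following form of Border's theorem; see also \citet{KMS21}. It concerns allocations only and involves neither incentives nor optimality.

\begin{lemma}[\citealp{Border91,CKM13}]\label{lem:border}
If $Q:\Theta\to[0,1]$ is nondecreasing and $S_Q\ge0$, there is a symmetric measurable rule $x:\Theta^n\to X$ with $\E_{\theta_{-i}}[x_i(\theta_i,\theta_{-i})]=Q(\theta_i)$ for all $i$ and $\theta_i$.\footnote{A rule can be made symmetric by averaging over permutations of the agents. If the identity holds only off a null set $Z$, redefine the rule at profiles where exactly one type $\theta_i$ lies in $Z$: give that agent $Q(\theta_i)$ and the others nothing.}
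\end{lemma}

\subsection{Proof of Lemma~\ref{lem:implement}}

The bounds $0\le U\le Q$ are immediate from \eqref{eq:env}. Fix $t\le\theta$. In the infimum defining $U(\theta)$, the terms with $z\le t$ have infimum $U(t)+\eta(\theta-t)$, and those with $z>t$ are at least $Q(t)$. This proves \eqref{eq:IC}.

Let $s(\theta)=\theta+(Q(\theta)-U(\theta))/\eta$. This function is strictly increasing, because $Q$ is strictly increasing and $U(\theta)-\eta\theta$ is nonincreasing. With $x$ from Lemma~\ref{lem:border}, set $y(s(\theta_1),\dots,s(\theta_n))=x(\theta_1,\dots,\theta_n)$, and set $y=0$ at all other signal profiles.

Suppose the other agents follow $s$. A signal outside the range of $s$ gives type $\theta$ at most $0\le U(\theta)$. The signal $s(t)$ gives him
\[
Q(t)-\eta(s(t)-\theta)^+=\min\big\{Q(t),\,U(t)+\eta(\theta-t)\big\}.
\]
This equals $U(\theta)$ for $t=\theta$. It is at most $U(\theta)$ for $t<\theta$ by the left inequality in \eqref{eq:IC}, and for $t>\theta$ by the right inequality with $t$ and $\theta$ interchanged. So $s$ is an equilibrium with interim pair $(Q,U)$.\qed

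\subsection{Proof of Lemma~\ref{lem:relax}}

The feasible set of \eqref{eq:R} contains $(\QE,0)$ and is convex and bounded in $L^2(F)^2$. It is closed, since every constraint survives bounded a.e.\ convergence. Hence it is weakly compact, and the continuous linear objective attains its maximum.

Now take any mechanism. Type $\theta$ can copy the strategy of a type $t>\theta$ at an extra cost of at most $\eta(t-\theta)$. Thus each $U_i$ satisfies \eqref{eq:R1}. Also $0\le U_i\le Q_i\le1$, which gives \eqref{eq:R2}.\footnote{If agents could be forced to accept negative utility, we would first replace $U_i$ by $\max\{U_i,0\}$. This preserves \eqref{eq:R1} and can only raise the objective.} Raise the ex post allocation until it always sums to $k$, keeping the functions $U_i$ fixed. This preserves \eqref{eq:R1} and \eqref{eq:R2}, and it strictly raises the objective unless all items were already allocated almost surely.

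Let $(Q,U)$ be the average of the resulting pairs. At each profile, the agents with types above $\theta$ receive at most $\min\{k,|\{i:\theta_i>\theta\}|\}$ items, which is what the efficient rule gives them. Taking expectations yields $S_Q(\theta)\ge0$, with equality at $\lo$. So $(Q,U)$ is feasible, and both remaining claims follow from the linearity of the objective.\qed

\subsection{Characterization of the optimal mechanism}

Let $(Q,U)$ be any solution of \eqref{eq:R}, and write $S=S_Q$. The function $S$ is absolutely continuous and vanishes at $\lo$ and $\hi$. Hence $\{S>0\}$ is a countable disjoint union of intervals $(c,d)$ with $S(c)=S(d)=0$. We call them \emph{slack intervals}.

\begin{lemma}\label{lem:exchange}
On each slack interval, $Q$ and $U$ agree a.e.\ with one affine function of slope $\eta$.
\end{lemma}

\begin{proof}
Let $h$ be bounded, vanish outside a compact interval $J\subset(c,d)$, and satisfy $\int h\dd F=0$. Adding $\epsilon h$ to $Q$ changes the slack only on $J$, where $S$ is bounded away from zero. So $Q+\epsilon h$ satisfies \eqref{eq:R3} for small $\epsilon>0$. We make two choices of $h$.

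\emph{No effort.} Suppose that, for some $z\in(c,d)$, we have $Q>U$ on a subset of $(c,z)$ of positive measure. Since $S(z)>0=S(d)$, we have $Q<\QE$ on a subset of $(z,d)$ of positive measure. Shrinking these sets, we obtain $\delta>0$ and sets $A\subset(c,z)$ and $B\subset(z,d)$ of equal positive probability, inside a compact subinterval, with $Q\ge U+\delta$ on $A$ and $Q\le1-\delta$ on $B$. Take $h=\ind_B-\ind_A$. For small $\epsilon$ the pair $(Q+\epsilon h,U)$ is feasible and gains $\epsilon\alpha\int\theta h\dd F>0$, a contradiction. Hence $Q=U$ a.e.\ on $(c,d)$.

\emph{Slope $\eta$.} Fix a compact interval $J\subset(c,d)$. Let $W(\theta)=U(\theta)-\eta\theta$, let $m$ be its $F$-average over $J$, and take $h=(m-W)\ind_J$. Passing to $(Q+\epsilon h,U+\epsilon h)$ replaces $W$ on $J$ by $(1-\epsilon)W+\epsilon m$. The new function is still nonincreasing on all of $\Theta$ and obeys the same bounds, and allocation still equals utility on $J$. So the new pair is feasible for small $\epsilon$. On $J$, the function $h$ is nondecreasing with mean zero, so for some $z\in J$ it is nonpositive to the left of $z$ and nonnegative to the right. The gain is
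\[
\epsilon\int_J(\alpha\theta+1-\alpha)\,h\dd F=\epsilon\alpha\int_J(\theta-z)\,h\dd F,
\]
which is positive unless $h=0$ a.e. Thus $W$ is a.e.\ constant on every such $J$, and hence on $(c,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the allocation is increasing.}
We have $S'=(Q-\QE)f$ a.e. Since $S\ge0$, its derivative vanishes at every interior zero where it exists. So $Q=\QE$ a.e.\ on $\{S=0\}$. Change $Q$ on a null set so that it equals $\QE$ at every interior zero of $S$ and, by Lemma~\ref{lem:exchange}, is affine with slope $\eta$ on every slack interval.

For $\theta$ in a slack interval $(c,d)$,
\[
\int_c^\theta(Q-\QE)\dd F=S(\theta)=\int_\theta^d(\QE-Q)\dd F>0 .
\]
Hence $Q>\QE$ somewhere in $(c,\theta)$ and $Q<\QE$ somewhere in $(\theta,d)$. Both functions increase on $(c,d)$, so $\QE(c)<Q(\theta)<\QE(d)$. It follows that $Q$ is strictly increasing on $(\lo,\hi)$, with values in $[0,1]$. Extend it continuously to $\lo$ and $\hi$.

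\medskip\noindent\textbf{Step 2: a contest is optimal.}
At every interior type $t$ we have $U(t)\le U(t-)\le Q(t-)\le Q(t)$, by \eqref{eq:R1}, \eqref{eq:R2} and Step~1. Then \eqref{eq:R1} gives $U(\theta)\le Q(t)+\eta(\theta-t)$ for $\lo<t\le\theta<\hi$, and also for $t=\lo$ by continuity. That is, $U\le U^Q$ on $(\lo,\hi)$. By Lemma~\ref{lem:implement}, the pair $(Q,U^Q)$ is feasible for \eqref{eq:R}. As $\alpha<1$, optimality forces $U=U^Q$ a.e., and we take $U=U^Q$ from now on.

By Lemma~\ref{lem:implement} a contest implements $(Q,U)$, and by Lemma~\ref{lem:relax} this contest is optimal. Lemma~\ref{lem:relax} then shows that the average interim pair of every optimal mechanism solves \eqref{eq:R}. Since our solution $(Q,U)$ was arbitrary, it remains only to describe its regions.

\medskip\noindent\textbf{Step 3: the regions.}
An interior type outside the slack intervals has $U\le Q=\QE$, so it lies in one of the sets
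\[
E=\{S=0,\ U<\QE\},\qquad N=\{S=0,\ U=\QE\},
\]
both taken within $(\lo,\hi)$. By continuity, $N$ is closed in $(\lo,\hi)$. The right derivative of $U$ is $\eta$ on slack intervals by Lemma~\ref{lem:exchange}, and on $E$ by \eqref{eq:IC}. Since $U$ is Lipschitz,
\begin{equation}\label{eq:affine}
\text{$U$ is affine with slope $\eta$ on every open interval disjoint from $N$.}
\end{equation}

\emph{Slack intervals.} On each of them $Q=U$ and $U'=\eta$, and $S(c)=S(d)$ is the integral condition in (2). So they belong to the no-effort region.

\emph{The set $E$.} Let $\theta\in E$. Then $U<\QE$ on some $[\theta,\theta+\delta)$. At each type $Q$ equals $U$ or $\QE$, so $Q\le\QE$ on this interval. Thus $S$ is nonincreasing there, and so stays at zero. Hence $[\theta,\theta+\delta)\subset E$. The components of $E$ are therefore nondegenerate intervals, and there are countably many. By \eqref{eq:affine}, their interiors belong to the efficient region.

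\emph{The set $N$.} Here $Q=U=\QE$. Let $J$ be one of the countably many components of the open set $(\lo,\hi)\setminus D$, so that $\QE'-\eta$ has a constant sign on $J$. We claim that $N\cap J$ is an interval, possibly empty or a point. If not, there are $t<t'$ in $N\cap J$ with $(t,t')$ disjoint from $N$. By \eqref{eq:affine}, $\QE(t')-\QE(t)=\eta(t'-t)$, so the sign is zero and $\QE=U\le Q$ on $[t,t']$. With $S(t')=0$, this forces $S=0$ on $[t,t']$. Hence $[t,t']\subset N$, a contradiction.

On the interior of $N\cap J$ we have $\QE'=U'\le\eta$. If nonempty, this interior belongs to the no-tension region when the sign is negative, and to the no-effort region when it is zero.

The open intervals listed are disjoint, and the three descriptions are mutually exclusive. The intervals miss only countably many points and the types in $N\cap D$, where $Q=U=\QE$.
\end{proof}

\end{document}
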